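\documentclass[10pt,a4paper]{article}

\usepackage{fullpage,amssymb,amsmath,amsthm,paralist}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Hd}{\mathbb H^d}
\newcommand{\Cl}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Id}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title{A short proof of mean-field behaviour for the\\ random connection model on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dickson and Heydenreich showed that the random connection model on $\mathbb H^2$ and $\mathbb H^3$ has the mean-field exponents $\gamma=\beta=1$ and $\delta=\Delta=2$. We give a short, self-contained proof of their theorem. It works on $\Hd$ for every $d\ge2$ and for every radial connection function with positive finite integral. The main step uses the Harris--FKG inequality at the centre of a hyperbolic triangle to show that the second moment of the cluster size is at least a constant times the cube of its mean. All four exponents follow from this bound and two general comparisons between different intensities.
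\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
In a nearly critical Poisson branching process, the second moment of the total progeny is of the order of the cube of its mean. The reason is that three individuals determine one branch point, and each of the three arms leaving that point contributes a factor of the mean. In percolation, positive association lets us join three arms at a vertex just as easily. The difficulty is overcounting, since the arms may overlap and many vertices may then serve as the junction for the same three endpoints.

The usual remedy is to force the arms apart, which takes a lot of work in the continuum. In hyperbolic space there is no need to do so. If the three endpoints are seen from the junction in well-separated directions, then they determine its position up to a bounded distance, whatever routes the arms take. We show that this observation is enough to identify the critical exponents.

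\paragraph{The model.}
Fix $d\ge2$. Let $\Hd$ be hyperbolic space of curvature $-1$, with origin $o$, volume measure $\mathrm dx$ and closed balls $B_r(x)$. Let $\varphi\colon\Hd\times\Hd\to[0,1]$ be a measurable function of the distance between its arguments, and suppose that
\begin{equation}\label{eq:assumption}
  0<\Phi:=\int_{\Hd}\varphi(o,x)\dd x<\infty .
\end{equation}
The \emph{random connection model} (RCM) is the graph $\xi$ on a Poisson process $\eta$ of intensity $\lambda>0$ in which each pair $\{x,y\}$ is an edge with probability $\varphi(x,y)$, independently given $\eta$. For a finite set $S\subset\Hd$, the same construction on $\eta\cup S$ gives a graph $\xi^S$, and we abbreviate $\xi^x=\xi^{\{x\}}$. We write $\p_\lambda$ and $\E_\lambda$ for probability and expectation, and $\p_w$ and $\E_w$ when $\eta$ has a bounded intensity function $w\colon\Hd\to[0,\infty)$ instead.

Let $\Cl$ be the vertex set of the component of $o$ in $\xi^o$, and let $Z=\#\Cl$ be its size. The \emph{susceptibility} and the \emph{percolation probability} are
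\[
  \chi(\lambda):=\E_\lambda[Z],\qquad \theta(\lambda):=\p_\lambda(Z=\infty).
\]
More generally, $Z_S$ denotes the number of vertices of $\xi^S$ that belong to $S$ or are connected to it. Regarding $\xi^S$ and $\xi^{S'}$ as induced subgraphs of $\xi^{S\cup S'}$, we have
\begin{equation}\label{eq:subadd}
  Z_S\le Z_{S\cup S'}\le Z_S+Z_{S'},
\end{equation}
where the second bound follows by stopping each path at its first visit to $S\cup S'$.

\subsection{Results}
The two critical intensities are
\[
  \lambda_T:=\inf\{\lambda>0\colon\chi(\lambda)=\infty\},\qquad
  \lambda_c:=\inf\{\lambda>0\colon\theta(\lambda)>0\},
\]
so that $\lambda_T\le\lambda_c$.

\begin{prop}\label{prop:nontrivial}
For $d\ge2$, assumption \eqref{eq:assumption} implies $0<\lambda_T<\infty$.
\end{prop}

\begin{theorem}[Critical exponents]\label{thm:main}
Let $d\ge2$ and assume \eqref{eq:assumption}. Then $\lambda_c=\lambda_T$, and there are constants $C,C',C_n,C_n'\in(0,\infty)$ for which the following hold.
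\begin{enumerate}[(a)]
\item \textup{($\gamma=1$)} For every $\lambda<\lambda_c$,
\[
  C(\lambda_c-\lambda)^{-1}\le\chi(\lambda)\le C'(\lambda_c-\lambda)^{-1}.
\]
\item \textup{($\beta=1$)} For every $\lambda\le\frac32\lambda_c$,
\[
  C(\lambda-\lambda_c)_+\le\theta(\lambda)\le C'(\lambda-\lambda_c)_+.
\]
\item \textup{($\delta=2$)} For every integer $n\ge1$,
\[
  Cn^{-1/2}\le\p_{\lambda_c}(Z\ge n)\le C'n^{-1/2}.
\]
\item \textup{($\Delta=2$)} For every integer $n\ge1$ and every $\lambda<\lambda_c$,
\[
  C_n(\lambda_c-\lambda)^{-2}\le\frac{\E_\lambda[Z^{n+1}]}{\E_\lambda[Z^n]}\le C_n'(\lambda_c-\lambda)^{-2}.
\]
\end{enumerate}
\end{theorem}

Dickson and Heydenreich \cite[Theorem~1.2]{DH25} obtained this theorem for $d=2,3$, under the additional hypothesis that $\varphi$ is essentially bounded away from $1$ at large distances. Proposition~\ref{prop:nontrivial} is also theirs. The proof below needs neither the restriction on $d$ nor the additional hypothesis. The only probabilistic results it quotes are the textbook facts stated in Appendix~\ref{app:poisson}: the Mecke formula, thinning, and the Harris--FKG inequality.

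\subsection{Related work}
The proof in \cite{DH25} adapts a method of Madras and Wu \cite{MW10} for hyperbolic lattices. A volume bound for convex hulls is used to confine clusters to half-spaces. Clusters in two or three distant half-spaces are then decoupled by separation events and joined by chains of inserted vertices. This is combined with the Margulis--Russo formula, the BK inequality, tree-graph bounds, and the analysis of the magnetisation in \cite{CD24}. Our proof has no convex hulls, half-space clusters or inserted chains, and it uses none of those four results. It shares with \cite{DH25} the use of rotation invariance, the re-rooting of a finite cluster, and the standard passage from the magnetisation to the lower bound on the cluster tail.

For bond percolation, mean-field behaviour was proved by Schonmann \cite{Sch02} on planar nonamenable graphs, by Hutchcroft \cite{Hut19} on nonamenable hyperbolic graphs, and in the recent preprint \cite{OAI26} on all nonamenable graphs, in each case under transitivity or quasi-transitivity assumptions. These results concern fixed graphs of bounded degree and are not used here.

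\paragraph{Origin of the ingredients.}
The two comparisons in Section~\ref{sec:bounds} are continuum versions of known inequalities. Lemma~\ref{lem:comparison}, together with the resulting lower bound on $\theta$, is due to Vanneuville \cite{Van23} for bond percolation. Higgs \cite{Hig25} carried that method over to the Euclidean RCM by way of an RCM of higher intensity, whereas we use a direct induction. Lemma~\ref{lem:entropy} is the analogue of an inequality of Hutchcroft \cite[Section~1.2]{Hut22}, who used it as we do to pass from the susceptibility to the upper bounds in (b) and (c). It rests on the relative entropy method of Dewan and Muirhead, who also used that method to deduce $\gamma\ge1$ from $\beta\le1$ in the Poisson Boolean model \cite{DM21}. Lower bounds on $\chi'$ in terms of the second moment, like \eqref{eq:diffineq} below, are known on graphs as consequences of the inequalities in \cite{AB87,Hut20}; see also \cite[Section~III.2.1]{Hut25}.

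The step that we believe to be new is the direct proof of the second moment bound in Section~\ref{sec:proofs}. That triangles have coarsely unique centres is a familiar feature of negative curvature, and counting them is reminiscent of the trifurcation count of Burton and Keane \cite{BK89}.

\subsection{Outline of the Paper}
Section~\ref{sec:nontrivial} records the geometric fact that we need and proves Proposition~\ref{prop:nontrivial}. Section~\ref{sec:bounds} contains the two comparisons, which give $\lambda_c=\lambda_T$ and the lower bounds in (a) and (b). In Section~\ref{sec:behaviour} we state the second moment bound, Proposition~\ref{prop:second}, and deduce the rest of the theorem. Section~\ref{sec:proofs} proves that proposition.

\section{Non-triviality of the phase transition}\label{sec:nontrivial}

A \emph{cone} with apex $x$ and half-angle $\alpha$ consists of the points $y\ne x$ whose direction from $x$ is within angle $\alpha$ of a given axis. Let $\sigma(\alpha)$ be the proportion of all directions that it contains. For $\alpha>0$ we have $0<\sigma(\alpha)\le c_d\alpha$, with $c_d$ depending only on $d$. Averaging over the rotations about $o$ shows that a cone $\Gamma$ with apex $o$ and half-angle $\alpha$ satisfies
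\begin{equation}\label{eq:isotropy}
  \E_\lambda[\#(\Cl\cap\Gamma)]=\sigma(\alpha)\,(\chi(\lambda)-1).
\end{equation}
The next lemma is the classical formula for the angle of parallelism.

\begin{lemma}\label{lem:angle}
A closed half-space at distance $t>0$ from $x$ is contained in a cone with apex $x$ and half-angle $\arcsin(1/\cosh t)$.
\end{lemma}

\begin{proof}
In the Klein model centred at $x$, angles at $x$ are Euclidean and the half-space is $\{y\colon\|y\|<1,\ \langle y,v\rangle\ge\tanh t\}$ for some unit vector $v$. The angle between such a point $y$ and $v$ has cosine at least $\tanh t$, and $1-\tanh^2t=1/\cosh^2t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nontrivial}]
By the Mecke formula, the expected number of self-avoiding paths of length $k$ from $o$ is $(\lambda\Phi)^k$. Hence $\lambda_T\ge1/\Phi$.

For the upper bound we use the upper half-space model with $o=(0,\dots,0,1)$. Let the height $b(x)$ be the logarithm of the last coordinate of $x$, and for $a>0$ put
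\[
  \Sigma(x):=\{y\colon a\le b(y)-b(x)<2a\},\qquad m:=\int_{\Sigma(x)}\varphi(x,y)\dd y .
\]
Let $p_n$ be the probability that $\xi^x$ contains a path $x=x_0,x_1,\dots,x_n$ with $x_{i+1}\in\Sigma(x_i)$ for each $i<n$. Dilations and horizontal translations are isometries that preserve height differences, so neither $m$ nor $p_n$ depends on $x$. Since $\varphi$ is radial and $\Phi>0$, the function $\varphi(o,\cdot)$ has positive integral over $\{b>0\}=\bigcup_{j\in\mathbb Z}\{2^j\le b<2^{j+1}\}$. We can therefore fix $a$ so that $m>0$.

Reveal the points of $\eta\cap\Sigma(o)$ and their edges to $o$. With probability $1-\e^{-\lambda m}$ we can choose a neighbour $x_1$ of $o$ among them. Any continuation of the path from $x_1$ uses only further points of height at least $2a$, and these have not been revealed. Thus $p_n\ge(1-\e^{-\lambda m})p_{n-1}$.

The endpoint $x_n$ of such a path from $o$ has height at least $na$. It therefore lies in the half-space $\{y\colon\|y\|\ge\e^{na}\}$, which is at distance $na$ from $o$. Lemma~\ref{lem:angle} and \eqref{eq:isotropy} give
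\[
  (1-\e^{-\lambda m})^n\le p_n\le c_d\arcsin\Big(\frac1{\cosh na}\Big)\chi(\lambda)\le\pi c_d\,\e^{-na}\chi(\lambda)
\]
for all $n\ge1$. This forces $\chi(\lambda)=\infty$ once $1-\e^{-\lambda m}>\e^{-a}$.
\end{proof}

\section{Mean-Field Bounds}\label{sec:bounds}

The two lemmas of this section do not use curvature.

\subsection{Percolation Lower Bound}

For $h>0$ define the \emph{magnetisation} $M(\lambda,h):=\E_\lambda[1-\e^{-hZ}]$. Here and below, $\e^{-hZ}$ and $Z^k\e^{-hZ}$ are zero when $Z=\infty$. Since $o$ is isolated with positive probability, $0<M(\lambda,h)<1$.

\begin{lemma}\label{lem:comparison}
Let $\lambda,h>0$ and $\rho:=1-M(\lambda,h)$. Then for every integer $k\ge1$,
\begin{equation}\label{eq:comparison}
  \rho\,\E_{\rho\lambda}[Z^k]\le\E_\lambda[Z^k\e^{-hZ}]\le k!\,h^{-k}M(\lambda,h).
\end{equation}
\end{lemma}

\begin{proof}[Proof of $\lambda_c=\lambda_T$ and of the lower bound in Theorem~\ref{thm:main}(b)]
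As $h\searrow0$ we have $\rho\nearrow1-\theta(\lambda)$. By \eqref{eq:comparison} and monotonicity, all moments of $Z$ are therefore finite at every intensity below $(1-\theta(\lambda))\lambda$. In particular $(1-\theta(\lambda))\lambda\le\lambda_T$, that is,
\begin{equation}\label{eq:thetalower}
  \theta(\lambda)\ge1-\lambda_T/\lambda .
\end{equation}
Both claims follow.
\end{proof}

Letting $\lambda\nearrow\lambda_c$ in this argument also shows that $Z$ has finite moments of all orders at every intensity below $\lambda_c$.

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
The second inequality follows from $s^k/k!\le\e^s-1$ for $s\ge0$. For the first, consider intensity functions $w\colon\Hd\to[0,\lambda]$ and finite sets $S$, and put $G_w(S):=\E_w[\e^{-hZ_S}]$. For $x\notin S$, we use \eqref{eq:subadd}, Harris--FKG and monotonicity in $w$ to get
\[
  G_w(S\cup\{x\})\ge G_w(S)\,G_w(\{x\})\ge\rho\,G_w(S).
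\]
In other words,
\begin{equation}\label{eq:increasing}
  S\mapsto\rho^{-\#S}G_w(S)\quad\text{is increasing.}
\end{equation}
We show by induction on $n\ge0$ that, for all $w$ and $S$,
\begin{equation}\label{eq:induction}
  \E_w\big[\e^{-hZ_S}\Id_{\{Z_S\ge n\}}\big]\ge G_w(S)\,\p_{\rho w}(Z_S\ge n).
\end{equation}
The lemma then follows by taking $w\equiv\lambda$ and $S=\{o\}$, multiplying by $n^k-(n-1)^k$, and summing over $n\ge1$.

The two sides of \eqref{eq:induction} agree if $n=0$ or $S=\emptyset$. Otherwise choose $v\in S$, let $Y$ be the set of neighbours of $v$ in $\eta$, and put
\[
  S':=(S\setminus\{v\})\cup Y,\qquad w':=w\,(1-\varphi(v,\cdot)).
\]
By thinning, under $\p_w$ the sets $Y$ and $\eta\setminus Y$ are independent Poisson processes with intensities $w\varphi(v,\cdot)$ and $w'$. The set $Y$ is almost surely finite by \eqref{eq:assumption}. A vertex other than $v$ is connected to $S$ exactly when it is connected to $S'$ without using $v$. Consequently,
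\begin{equation}\label{eq:onestep}
  \text{given $Y$, the law of $Z_S$ under $\p_w$ is that of $1+Z_{S'}$ under $\p_{w'}$.}
\end{equation}
The same holds with $\rho w$ and $\rho w'$ in place of $w$ and $w'$.

Let $F(Y):=\p_{\rho w'}(Z_{S'}\ge n-1)$ and $H(Y):=\e^{-h}G_{w'}(S')$. The function $F$ is increasing, and so is $\rho^{-\#Y}H(Y)$ by \eqref{eq:increasing}. Since $Y$ consists of a Poisson number of independent points, its law under $\p_w$ has density $c\rho^{-\#Y}$ with respect to its law under $\p_{\rho w}$, where $c$ is a normalising constant. We apply first \eqref{eq:onestep} with the induction hypothesis, and then Harris--FKG for $Y$:
\begin{align*}
  \E_w\big[\e^{-hZ_S}\Id_{\{Z_S\ge n\}}\big]
  &\ge\E_w[H(Y)F(Y)]=\E_{\rho w}\big[c\rho^{-\#Y}H(Y)F(Y)\big]\\
  &\ge\E_{\rho w}\big[c\rho^{-\#Y}H(Y)\big]\,\E_{\rho w}[F(Y)]
   =\E_w[H(Y)]\,\E_{\rho w}[F(Y)].
\end{align*}
By \eqref{eq:onestep}, the last two factors are $G_w(S)$ and $\p_{\rho w}(Z_S\ge n)$.
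\end{proof}

\subsection{Susceptibility Lower Bound}

\begin{lemma}\label{lem:entropy}
Let $0<\mu<\lambda_c$ and $\lambda=(1+t)\mu$ with $t\ge0$. Then for every $n\ge1$,
\[
  \p_\lambda(Z\ge n)\le\Big(\frac2n+t^2\Big)\chi(\mu).
\]
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(a)]
For $0<\varepsilon\le\frac12$, take $\mu=(1-\varepsilon)\lambda_c$ and $\lambda=(1+\varepsilon)\lambda_c$, so that $t\le4\varepsilon$. Letting $n\to\infty$ and using \eqref{eq:thetalower}, we obtain
\begin{equation}\label{eq:chain}
  \frac\varepsilon2\le\theta\big((1+\varepsilon)\lambda_c\big)\le16\varepsilon^2\chi\big((1-\varepsilon)\lambda_c\big).
\end{equation}
As $\chi\ge1$ covers the case $\varepsilon>\frac12$, we conclude that
\begin{equation}\label{eq:chilower}
  \chi\big((1-\varepsilon)\lambda_c\big)\ge\frac1{32\varepsilon}
\end{equation}
for all $\varepsilon\in(0,1)$.
\end{proof}

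\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
For a finite set $A$, let $p(A)$ be the probability that the random graph on $A$ with edge probabilities $\varphi$ is connected, and let
\[
  g(A):=\int_{\Hd}\Big(1-\prod_{x\in A}(1-\varphi(x,y))\Big)\dd y\le\Phi\,\#A .
\]
By thinning, $A$ has no neighbour in $\eta$ with $\p_\lambda$-probability $\e^{-\lambda g(A)}$. Writing $A=\{o,x_1,\dots,x_k\}$, the Mecke formula therefore gives
\[
  \E_\lambda\big[f(\Cl)\Id_{\{Z=k+1\}}\big]=\frac{\lambda^k}{k!}\int_{(\Hd)^k}f(A)\,p(A)\,\e^{-\lambda g(A)}\dd x_1\cdots\mathrm dx_k
\]
for measurable $f\ge0$ and $k\ge0$. Compare this with the same formula at intensity $\mu$, where $\Cl$ is almost surely finite. We find that
\begin{equation}\label{eq:density}
  \E_\lambda\big[f(\Cl)\Id_{\{Z<\infty\}}\big]=\E_\mu[f(\Cl)L],\qquad L:=(1+t)^{Z-1}\e^{-t\mu g(\Cl)}.
\end{equation}
An added vertex $y$ is connected to $o$ exactly when it has a neighbour in $\Cl$. So the Mecke formula also gives $\chi(\mu)-1=\mu\E_\mu[g(\Cl)]$, which is finite. Hence
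\[
  \E_\mu[\log L]=(\chi(\mu)-1)\big(\log(1+t)-t\big)\ge-\tfrac12t^2\chi(\mu).
\]
Now let $f=\frac12$ on $\{Z\ge n\}$ and $f=1$ otherwise. From \eqref{eq:density}, the bound $s\ge1+\log s$ and Markov's inequality,
\[
  1-\tfrac12\p_\lambda(Z\ge n)=\E_\lambda[f]\ge\E_\mu[fL]\ge1+\E_\mu[\log f]+\E_\mu[\log L]\ge1-\frac{\chi(\mu)}n-\frac{t^2\chi(\mu)}2 .\qedhere
\]
\end{proof}

\section{Mean-Field Behaviour}\label{sec:behaviour}

\subsection{The Second Moment}

The remaining bounds depend on the geometry only through the next proposition. It goes in the opposite direction to the tree-graph bound of Aizenman and Newman \cite{AN84}, and is proved in Section~\ref{sec:proofs}.

\begin{prop}\label{prop:second}
There is a constant $\kappa=\kappa(d,\varphi)\in(0,1)$ such that
\[
  \E_\lambda[Z^2]\ge\kappa\,\chi(\lambda)^3\qquad\text{for all }\lambda<\lambda_c .
\]
\end{prop}

\subsection{Susceptibility Upper Bound}

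\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(a)]
The function $u(\lambda):=\lambda\chi(\lambda)$ is finite and increasing on $(0,\lambda_c)$, so it is differentiable at almost every $\lambda$ in this interval. Fix such a $\lambda$. With $\rho(h)=\E_\lambda[\e^{-hZ}]$, the case $k=1$ of \eqref{eq:comparison} reads
\[
  \lambda^{-1}u(\rho(h)\lambda)\le\E_\lambda[Z\e^{-hZ}].
\]
Both sides equal $\chi(\lambda)$ at $h=0$. Their right derivatives there are $-\chi(\lambda)u'(\lambda)$ and $-\E_\lambda[Z^2]$, and so
\begin{equation}\label{eq:diffineq}
  \chi(\lambda)\,u'(\lambda)\ge\E_\lambda[Z^2].
\end{equation}
Proposition~\ref{prop:second} now gives $(-1/u)'(\lambda)\ge\kappa\lambda^{-2}$ almost everywhere. The increment of an increasing function is at least the integral of its derivative, and $-1/u$ is increasing and negative. Thus for every $\lambda<\lambda_c$,
\[
  \frac1{\lambda\chi(\lambda)}\ge\int_\lambda^{\lambda_c}\frac\kappa{s^2}\dd s=\frac\kappa\lambda\Big(1-\frac\lambda{\lambda_c}\Big).
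\]
Equivalently,
\begin{equation}\label{eq:chiupper}
  \chi\big((1-\varepsilon)\lambda_c\big)\le\frac1{\kappa\varepsilon}
\end{equation}
for all $\varepsilon\in(0,1)$.
\end{proof}

\subsection{Percolation Upper Bound and Cluster Tail Exponent}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(b)]
Inserting \eqref{eq:chiupper} into \eqref{eq:chain} gives $\theta((1+\varepsilon)\lambda_c)\le16\varepsilon/\kappa$ for $0<\varepsilon\le\frac12$. By monotonicity, this also shows that $\theta$ vanishes on $(0,\lambda_c]$.
\end{proof}

In the rest of this section we write $K:=6/\kappa$ and $M(h):=M(\lambda_c,h)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Apply Lemma~\ref{lem:entropy} with $t=n^{-1/2}$ and $\mu=\lambda_c/(1+t)$. Since $1-\mu/\lambda_c\ge t/2$, the bound \eqref{eq:chiupper} yields
\begin{equation}\label{eq:tailupper}
  \p_{\lambda_c}(Z\ge n)\le3t^2\cdot\frac2{\kappa t}=Kn^{-1/2}.
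\end{equation}

For the lower bound, \eqref{eq:chilower} and the case $k=1$ of \eqref{eq:comparison} give
\[
  \frac{1-M(h)}{32M(h)}\le\frac{M(h)}h .
\]
So either $M(h)\ge\frac12$ or $M(h)^2\ge h/64$, and in both cases $M(h)\ge\sqrt h/8$ for $h\le1$. On the other hand, $1-\e^{-hZ}\le h\min\{Z,n\}+\Id_{\{Z\ge n\}}$, and summing \eqref{eq:tailupper} gives $\E_{\lambda_c}[\min\{Z,n\}]\le2K\sqrt n$. Therefore
\begin{equation}\label{eq:Mtail}
  M(h)\le2Kh\sqrt n+\p_{\lambda_c}(Z\ge n).
\end{equation}
The choice $\sqrt h=(32K\sqrt n)^{-1}$ leaves $\p_{\lambda_c}(Z\ge n)\ge\sqrt h/16=(512K)^{-1}n^{-1/2}$.
\end{proof}

\subsection{Cluster Moment Exponent}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Write $\lambda=(1-\varepsilon)\lambda_c$. It suffices to show, for each $k\ge1$, that $\E_\lambda[Z^k]$ lies between two positive multiples of $\varepsilon^{1-2k}$.

Jensen's inequality for the size-biased law of $Z$, followed by Proposition~\ref{prop:second} and \eqref{eq:chilower}, gives
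\[
  \E_\lambda[Z^k]\ge\chi(\lambda)\Big(\frac{\E_\lambda[Z^2]}{\chi(\lambda)}\Big)^{k-1}\ge\kappa^{k-1}\chi(\lambda)^{2k-1}\ge\kappa^{k-1}(32\varepsilon)^{1-2k}.
\]

For the upper bound we may assume $\varepsilon\le\frac12$, by monotonicity. Taking $n=\lceil1/h\rceil$ in \eqref{eq:tailupper} and \eqref{eq:Mtail} shows that $M(h)\le4K\sqrt h$ for $h\le1$, and this bound is trivial for $h>1$. The function $M$ is continuous, with limits $0$ and $1$ as $h\to0$ and $h\to\infty$. We can thus choose $h$ with $M(h)=\varepsilon$, and then $h\ge\varepsilon^2/(4K)^2$. Lemma~\ref{lem:comparison}, applied at intensity $\lambda_c$ with $\rho=1-\varepsilon\ge\frac12$, gives
\[
  \E_\lambda[Z^k]\le2\,k!\,h^{-k}\varepsilon\le2\,k!\,(4K)^{2k}\varepsilon^{1-2k}.\qedhere
\]
\end{proof}

\section{The Second Moment: Proofs}\label{sec:proofs}

\begin{definition}
A point $x\notin\{y_1,y_2,y_3\}$ is a \emph{centre} of the triple $(y_1,y_2,y_3)\in(\Hd)^3$ if the geodesic segments from $x$ to the three points make pairwise angles of at least $\pi/3$. For a finite set $A$ and $x\in A$, let $T(x,A)$ be the number of triples in $A^3$ that have $x$ as a centre, and let $N(x,A):=\#(A\cap B_3(x))$.
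\end{definition}

\begin{lemma}\label{lem:centres}
Any two centres of the same triple are at distance at most $3$.
\end{lemma}

\begin{proof}
Suppose that $x$ and $x'$ are centres with $\dist(x,x')>3$. Their perpendicular bisector splits $\Hd$ into two closed half-spaces. One of these contains two points of the triple, say the one that contains $x'$. Its distance from $x$ exceeds $\frac32$, and $\cosh\frac32>2$. By Lemma~\ref{lem:angle} it lies in a cone with apex $x$ and half-angle less than $\pi/6$. The two points then subtend an angle less than $\pi/3$ at $x$, which is a contradiction.
\end{proof}

We prove Proposition~\ref{prop:second} by estimating
\[
  R(\lambda):=\E_\lambda\bigg[\frac{T(o,\Cl)}{N(o,\Cl)}\bigg],\qquad\lambda<\lambda_c,
\]
from above and from below. Let $D:=\E_{\lambda_c}[(1+\#(\eta\cap B_3(o)))^4]$, which is finite because $\lambda_c<\infty$.

\begin{lemma}\label{lem:Rupper}
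For $\lambda<\lambda_c$ we have $R(\lambda)\le\E_\lambda[Z^2]$.
\end{lemma}

\begin{lemma}\label{lem:Rlower}
For $\lambda<\lambda_c$ we have
\[
  R(\lambda)\ge\frac{\sigma(\pi/6)^6\,(\chi(\lambda)-1)^6}{D\,\chi(\lambda)^3}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Take $\kappa:=\sigma(\pi/6)^6/(64D)$, so that $\kappa<\frac12$. If $\chi(\lambda)\ge2$, then $\chi(\lambda)-1\ge\chi(\lambda)/2$ and the two lemmas give the claim. Otherwise $\E_\lambda[Z^2]\ge\chi(\lambda)^2\ge\chi(\lambda)^3/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Rupper}]
Fix a finite set $A$ and a triple in $A^3$, and let $W$ be the set of its centres in $A$. Lemma~\ref{lem:centres} gives $N(x,A)\ge\#W$ for each $x\in W$, so that $\sum_{x\in W}1/N(x,A)\le1$. Summing over the $(\#A)^3$ triples and dividing by $\#A$, we obtain
\[
  \sum_{x\in A}f(x,A)\le(\#A)^2,\qquad\text{where }f(x,A):=\frac{T(x,A)}{N(x,A)\,\#A}.
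\]
Since $R(\lambda)=\E_\lambda[\sum_{x\in\Cl}f(o,\Cl)]$, it is enough to check the mass-transport identity
\begin{equation}\label{eq:reroot}
  \E_\lambda\bigg[\sum_{x\in\Cl\setminus\{o\}}f(o,\Cl)\bigg]=\E_\lambda\bigg[\sum_{x\in\Cl\setminus\{o\}}f(x,\Cl)\bigg].
\end{equation}
Let $\Cl^x$ be the component of $o$ in $\xi^{\{o,x\}}$, which is almost surely finite by \eqref{eq:subadd}. By the Mecke formula, the two sides of \eqref{eq:reroot} are
\[
  \lambda\int_{\Hd}\E_\lambda\big[\Id_{\{x\in\Cl^x\}}f(o,\Cl^x)\big]\dd x
  \quad\text{and}\quad
  \lambda\int_{\Hd}\E_\lambda\big[\Id_{\{x\in\Cl^x\}}f(x,\Cl^x)\big]\dd x .
\]
The reflection that exchanges $o$ and $x$ preserves both $f$ and the law of $\xi^{\{o,x\}}$. Hence the two integrands are equal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Rlower}]
Take three cones $\Gamma_1,\Gamma_2,\Gamma_3$ with apex $o$ and half-angle $\pi/6$, whose axes make pairwise angles of $2\pi/3$. The origin is a centre of every triple in $\Gamma_1\times\Gamma_2\times\Gamma_3$. With $X_i:=\#(\Cl\cap\Gamma_i)$ and $S:=\{o\}\cup(\eta\cap B_3(o))$, we therefore have
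\[
  T(o,\Cl)\ge X_1X_2X_3,\qquad N(o,\Cl)\le\#S .
\]
Given $S$, the graph $\xi^o$ has the law of $\xi^S$ under $\p_w$, where $w$ equals $\lambda$ outside $B_3(o)$ and $0$ inside. The $X_i$ are increasing, so Harris--FKG under this conditional law gives
\[
  R(\lambda)\ge\E_\lambda[Q/\#S],\qquad\text{where }Q:=\prod_{i=1}^3\E_\lambda[X_i\mid S].
\]
Each factor of $Q$ is an increasing function of $\eta\cap B_3(o)$. A second use of Harris--FKG, together with \eqref{eq:isotropy}, gives
\[
  \E_\lambda[Q]\ge\sigma(\pi/6)^3(\chi(\lambda)-1)^3 .
\]
By \eqref{eq:subadd} and monotonicity, each factor is also at most $\sum_{x\in S}\E_w[Z_{\{x\}}]\le\chi(\lambda)\,\#S$. Hence
\[
  \E_\lambda[Q\,\#S]\le\chi(\lambda)^3\,\E_\lambda[(\#S)^4]\le D\,\chi(\lambda)^3 .
\]
The Cauchy--Schwarz inequality $\E_\lambda[Q]^2\le\E_\lambda[Q/\#S]\,\E_\lambda[Q\,\#S]$ finishes the proof.
\end{proof}

\appendix
\section{Poisson Processes}\label{app:poisson}

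We state the three standard results used above. In each, $\eta$ is a Poisson process with a bounded intensity function $w$, the set $S\subset\Hd$ is finite, and all functions are measurable. A function of $\xi^S$ is \emph{increasing} if it cannot decrease when Poisson points or edges are added, and \emph{decreasing} if it cannot increase.

\paragraph{Mecke formula.}
For $f\ge0$, with the sum taken over $k$-tuples of distinct points of $\eta$,
\[
  \E_w\Big[\sum_{x_1,\dots,x_k}f(x_1,\dots,x_k,\xi^S)\Big]
  =\int_{(\Hd)^k}\E_w\big[f(x_1,\dots,x_k,\xi^{S\cup\{x_1,\dots,x_k\}})\big]\prod_{i=1}^kw(x_i)\dd x_i .
\]
This is \cite[Theorem~4.4]{LP17}, applied after averaging over the edges.

\paragraph{Thinning.}
If each $x\in\eta$ is kept independently with probability $q(x)$, then the kept and the discarded points form independent Poisson processes with intensities $qw$ and $(1-q)w$; see \cite[Chapter~5]{LP17}. In particular, the expectation of a non-negative increasing function of $\xi^S$ is non-decreasing in $w$, and that of a decreasing one is non-increasing. We refer to this as monotonicity.

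\paragraph{Harris--FKG inequality.}
If $f,g\ge0$ are both increasing or both decreasing functions of $\xi^S$, then
\[
  \E_w[fg]\ge\E_w[f]\,\E_w[g].
\]
By truncation it suffices to treat bounded functions. For functions of $\eta$ alone the inequality is \cite[Theorem~20.4]{LP17}. In general, Harris's inequality \cite{Har60} for the conditionally independent edges gives $\E_w[fg\mid\eta]\ge\E_w[f\mid\eta]\,\E_w[g\mid\eta]$, and the two factors on the right are monotone in $\eta$ in the same direction. Iterating gives the inequality for three functions.

\end{document}
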